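# A computer-free proof of the classification of quasiparabolic Gelfand models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang classified the quasiparabolic Gelfand models of the finite irreducible Coxeter groups and determined their natural Hecke structures. That proof uses Lu's classification of quasiparabolic subgroups and computer enumerations in low ranks and exceptional types. We give a proof that needs neither. The quasiparabolic axioms enter the completeness argument through one parity rule for inversions. Types $B$ and $D$ are treated together, and the types $H_4,F_4,E_6,E_7,E_8$ are excluded by counting square roots.

*Keywords:* Coxeter group; quasiparabolic set; Gelfand model; rotation; canonical basis; $W$-graph.

## 1. Introduction

Inglis, Richardson and Saxl [IRS] wrote the sum of the irreducible characters of $S_n$ as a sum of induced linear characters. Baddeley [Ba] and Vinroot [Vi] determined the Coxeter groups for which this can be done with centralizers of involutions.

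Rains and Vazirani [RV] introduced quasiparabolic (QP) subgroups, whose permutation modules deform to the Hecke algebra. Marberg [Ma] developed canonical bases for these modules, and Lu [Lu] classified the QP subgroups in classical types. Marberg and Zhang [MZ1, MZ2] studied models built from perfect involutions. Zhang [Z] then allowed all QP subgroups, as follows.

Let $(W,S)$ be a finite Coxeter system and let $\Gamma_W$ be the sum of its irreducible characters. A *term* is a character $\operatorname{Ind}_H^W(\sigma|_H)$, where $H$ is a QP subgroup of a standard parabolic subgroup $W_J$ and $\sigma$ is a linear character of $W_J$. Its *natural lattice* is $\mathbb ZW\otimes_{\mathbb ZH}\mathbb Z_\sigma$. A *model* is a set of terms with sum $\Gamma_W$. Models are identified when their terms agree as characters.

**Theorem 1.1** (Zhang [Z]). *The numbers of models of the finite irreducible Coxeter groups are as follows.*

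| $W$ | models |
|---|---|
| $A_{n-1}$ with $n\ne4$; with $n=4$ | 2; 4 |
| $B_3$; $B_n$ with $n\ge4$ | 24; 4 |
| $D_n$ $(n\ge4)$ with $n$ odd; $n\equiv2 \pmod 4$; $4\mid n$ | 2; 4; 0 |
| $I_2(m)$ with $m$ odd; $4\mid m$; $m\equiv2\pmod4$ | 2; 8; 16 |
| $H_3$ | 4 |
| $H_4,F_4,E_6,E_7,E_8$ | 0 |

*Over a splitting field, every model is realized by a Hecke module with a $W$-graph. In types $A$, $B_n$ $(n\ge3)$ and $D_n$, every model has a termwise Hecke deformation of its natural lattices, with bar operator and canonical basis. These bases can be chosen to give integral $W$-graphs, except for exactly ten models of $B_3$. Each of those ten has a term whose natural lattice is not the specialization of any integral $W$-graph module.*

The models are listed in Theorems 3.1, 4.1, 4.8, 5.1, 6.1 and 6.2.

The proof in [Z] starts from Lu's subgroup lists. It uses a computer for $S_n$ with $n\le11$, for $B_n$ with $n\le6$, for $D_n$ with $n\le7$, and for $H_3,H_4,F_4,E_6,E_7,E_8$. We use no result of [Z] or [Lu]. Besides standard character theory and general facts on QP sets and $W$-graphs, we quote three classical results: the primitive groups of minimal degree at most four, Springer's centralizers of regular elements, and the maximal subgroups of $U_4(2)$.

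Several ideas are borrowed.

- The two projections to $S_n$ come from [MZ2, Z]. The degree count in §4.3, the kernel construction in §7.2 and the outline of the dihedral case come from [Z].
- Corollary 2.2(a), Lemma 5.2 and the bar operator in §7.1 were first obtained by Lu; we give short direct proofs.
- The groups in §3.1 also appear in [Hu, LM, Lu].
- Excluding models by character values is in the spirit of [Ba, Vi] and of the $E_8$ argument in [Z].

Section 2 proves the parity rule. Sections 3–5 treat the classical types, Section 6 the remaining types, and Section 7 the Hecke structures.

## 2. Preliminary

### 2.1. Quasiparabolic sets

Let $V$ be the reflection representation and $\alpha_r$ the positive root of a reflection $r$. Write $H^\circ$ for the even part of a subgroup $H$. A finite $W$-set $X$ with a function $\operatorname{ht}:X\to\mathbb Z$ is *QP* if, for all points $x$, reflections $r$ and $s\in S$, we have $|\operatorname{ht}(sx)-\operatorname{ht}(x)|\le1$ and:

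- (QP1) if $\operatorname{ht}(rx)=\operatorname{ht}(x)$, then $rx=x$;
- (QP2) if $\operatorname{ht}(rx)>\operatorname{ht}(x)$ and $\operatorname{ht}(srx)<\operatorname{ht}(sx)$, then $rx=sx$.

We use these facts from [RV, §§2–4].

- A transitive QP set has a unique point that no simple reflection lowers. The QP subgroups are the stabilizers of such points.
- Products of QP sets are QP, and QP subgroups of $W_J$ are QP in $W$.
- The class of a *perfect* involution $z$, meaning that $(zr)^4=1$ for all reflections $r$, is QP with height $\lfloor\ell/2\rfloor$.

Subgroups of index two are clearly QP. The axioms survive restriction to $W_J$, and pullback along a homomorphism that sends simple reflections to simple reflections or to $1$.

Call a conjugate of a QP subgroup a *QP stabilizer*. By restriction, its intersection with a parabolic subgroup $P$ is a QP stabilizer in $P$. A *rotation* is a product of two distinct reflections. An *rr-group* is a subgroup generated by reflections and rotations, and its *generators* are the reflections and rotations it contains.

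### 2.2. The parity rule

For a subgroup $H$ and a reflection $r\notin H$, let $T_r$ be the set of reflections in $rH$.

**Lemma 2.1.** *Let $H$ be the stabilizer of the lowest point $x_0$ of a transitive QP set. Every $w\in H$ makes an even number of the roots $\alpha_t$, $t\in T_r$, negative.*

*Proof.* For $w\in W$, the number $d(w)=\operatorname{ht}(wrx_0)-\operatorname{ht}(wx_0)$ is nonzero by (QP1). Replace $w$ by $sw$, where $s\in S$. If $w^{-1}sw\in T_r$, then $s$ interchanges the two points and $d$ changes sign. Otherwise (QP2) shows that $d$ keeps its sign. The inversion sets of $w$ and $sw$ differ exactly in the root of $w^{-1}sw$. Since $d(1)>0$, the sign of $d(w)$ is $(-1)^e$, where $e$ counts the inverted roots of $T_r$. For $w\in H$ we have $d(w)>0$. ∎

**Corollary 2.2.** *Let $H$ be a QP stabilizer and let $r\notin H$ be a reflection.*

(a) *$H$ is an rr-group.*

(b) *If $\alpha_r\perp V^H$, then $rr'\in H$ for some reflection $r'\ne r$.*

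(c) *If $w\in H$ commutes with $r$, then $w$ fixes the polynomial $\prod_{t\in T_r}\alpha_t$.*

*Proof.* The statements are invariant under conjugation, so take $H$ as in Lemma 2.1.

(a) Let $1\ne w\in H$ invert the simple root $\alpha_s$. If $s\in H$, then $ws$ is a shorter element of $H$. Otherwise $w$ inverts $\alpha_t$ for another $t\in T_s$. Then $ws$ inverts $s\alpha_t>0$, so $wts=ws\cdot sts$ is shorter than $w$, and $ts\in H$. Induct on length.

(b) If $T_r=\{r\}$, then $\sum_{w\in H}w\alpha_r$ is a sum of positive roots. So $\alpha_r$ has nonzero projection on $V^H$.

(c) The element $w$ permutes these roots up to an even number of signs. ∎

### 2.3. Characters

The representations of $W$ are real, so $\Gamma_W(w)$ is the number of square roots of $w$. We abbreviate multiplicity-free to MF. The next lemma is a special case of the corank theorem of [MZ2].

**Lemma 2.3.** *Let $W$ have type $A$ or $D$, and let $\sigma$ be a linear character of a parabolic subgroup $P$ with $\dim V^P\ge2$. Then $\operatorname{Ind}_H^W\sigma$ is not MF for any $H\le P$.*

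*Proof.* Let $V'$ be spanned by the roots of the components of $P$ on which $\sigma$ is the sign, and put $d=\dim V'$. The subspace $\Lambda^dV'\otimes V^P$ of $\Lambda^{d+1}V$ affords $\sigma$ at least twice. By Steinberg's theorem, $\Lambda^{d+1}V$ is irreducible. ∎

We write characters of $S_n$ as symmetric functions [Mac]. A prime denotes transposition, and $o(\lambda)$ is the number of odd parts of $\lambda$.

Call the sets $\{2i-1,2i\}$ *pairs*, and put $a_i=(2i-1,2i)$ and $b_i=(2i-1,2i+1)(2i,2i+2)$. Let $P_k\le S_{2k}$ be the centralizer of $z=a_1\cdots a_k$. This involution is perfect in $S_{2k}$, $B_{2k}$ and $D_{2k}$. A *swap* is a $P_k$-conjugate of $b_1$. For $k\ge2$, the swaps generate $P_k^\circ$.

Throughout, $n=2k+q$. The first $2k$ points form the *head* and the last $q$ the *tail*. Put $g_k=\operatorname{Ind}_{P_k}^{S_{2k}}1$. Then [IRS]
$$R_q:=g_ke_q=\sum_{\lambda\vdash n,\ o(\lambda)=q}s_\lambda .$$
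So the *row family* $\{R_q\}$ and the *column family* $\{R_q'\}$ are models of $S_n$.

## 3. Type A Coxeter group

An *A-pair* $(L,\tau)$ consists of an rr-group $L\le S_n$ and a product $\tau$ of the signs of $L$ on some of its orbits. By Corollary 2.2(a), every term of $S_n$ is induced from an A-pair. We classify models in this larger class, as Section 4 requires.

**Theorem 3.1.** *The decompositions of $\Gamma_{S_n}$ into characters induced from A-pairs are:*

- *for $n=2$, the families $\{h_2,e_2\}$ and $\{h_1^2\}$;*
- *for $n\ge3$, the row and column families;*
- *for $n=4$, also the two* extra *families $\{h_2h_2,\,e_3e_1\}$ and $\{e_2e_2,\,h_3h_1\}$.*

*For $n\ge3$ the inducing pairs are the evident ones, up to conjugacy. In particular, $R_q$ comes from $(P_k\times S_q,\,1\boxtimes\operatorname{sgn})$.*

All these families are models, since the additional ones use parabolic subgroups.

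### 3.1. The possible terms

Let $M\le S_r$ be a transitive rr-group. If $M$ is imprimitive, a generator that moves a block moves two blocks and at most four points. So the blocks are pairs, and $M$ is $P_k$ or $P_k^\circ$.

A primitive group of degree greater than $8$ that contains a transposition, a 3-cycle or a double transposition contains the alternating group [DM, §3.3]. The table of primitive groups of degree at most $8$ [DM] gives four more rr-groups: the dihedral group of order $10$, $PSL_2(5)$, $GL_3(2)$ and $AGL_3(2)$, with $r=5,6,7,8$. They are even, and their permutation characters are (see [GM])
$$F_r=h_r+e_r+s_\mu+s_{\mu'},\qquad \mu=(3,2),\ (3,3),\ (4,3),\ (4,4).$$
A transitive A-pair therefore induces one of
$$h_r,\quad e_r,\quad g_k,\quad g_k',\quad h_r+e_r,\quad g_k+g_k',\quad F_r.\tag{3.1}$$
Only $S_r$ and $P_k$ contain transpositions, and in each of them all transpositions are conjugate.

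By Lemma 2.3, an A-pair with MF character has at most two orbits. Suppose it has two, of sizes $a$ and $b$, with projections $M_1,M_2$. By Goursat's lemma, $L$ is a fiber product over a common quotient $Q$. This quotient is generated by the images of generators that have a transposition in each orbit. Swaps have trivial image in $Q$. There are thus three cases.

1. $Q=1$. The character is a product of two functions from (3.1).
2. $L=(M_1\times M_2)^\circ$, where each $M_i$ is symmetric or some $P_k$. The character is $\phi\psi+\phi'\psi'$, with $\phi,\psi$ of the form $h,e,g$ or $g'$.
3. $Q=S_l$ with $l\ge3$, both $M_i$ are symmetric, and $\{a,b\}$ is $\{l,l\}$, $\{4,3\}$ or $\{4,4\}$.

Case 3 is not MF. If $\tau=1$, the character contains $h_ah_b+s_\lambda s_\kappa$, where $\lambda,\kappa$ are the two-row pullbacks of the standard representation of $Q$. Both products contain $s_{\lambda+\kappa}$. If $\tau\ne1$, the character contains $h_ae_b+e_ah_b$, and these share a hook because $|a-b|\le1$.

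Expand each character in products of the functions $h,e,g,g',s_\mu,s_{\mu'}$, and call these products its *summands*. For $k,l\ge2$, the Littlewood–Richardson rule gives these repeated constituents:

- $g_kh_q$ with $q\ge2$, and hence $g_kg_l$, contains $(n-2,2)$ twice;
- $g_kg_l'$ contains $(2k,2,2,1^{2l-4})$ twice, through the constituents $(2k)$ and $(2k-2,2)$ of $g_k$ and $(2,2,1^{2l-4})$ of $g_l'$;
- $F_5h_q$ with $q\ge1$ contains $(q+2,2,1)$ twice.

So in an MF term, a summand with a factor $g_k$ or $g_k'$ $(k\ge2)$ equals $R_q$ or $R_q'$. Also, $F_5$ occurs only for $n=5$.

### 3.2. Hooks and near-hooks

Put $\eta_j=(n-j,1^j)$ for $0\le j<n$, and $\nu_j=(n-j-2,2,1^j)$ for $1\le j\le n-5$. A summand with a factor $s_\mu$ or $s_{\mu'}$ contains no hook. Any other summand contains exactly two consecutive hooks if it has two factors, and only $\eta_0$ or $\eta_{n-1}$ if it has one.

*Proof of Theorem 3.1.* The case $n=2$ is clear. For $n\ge3$ it suffices to determine the summands. Indeed, a term with several summands has two that differ by transposing one or both factors, and no listed family contains two such summands.

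Let $n\ge6$. No $\nu_j$ lies in a product of two functions $h,e$, and no $\nu_j$ contains $(3,3)$ or $(2,2,2)$. So each $\nu_j$ lies in a row summand $R_q$ or a column summand $R_q'$. Counting odd parts gives
$$\eta_j\in R_q\iff j\in\{q-1,q\},\qquad \nu_j\in R_q\iff j\in\{q-1,q\},$$
$$\eta_j\in R'_{n-2k}\iff j\in\{2k-1,2k\},\qquad \nu_j\in R'_{n-2k}\iff j\in\{2k-4,2k-3\}.$$

Suppose $\nu_j$ lies in the summand $R'_{n-2k}$ and $\nu_{j+1}$ in the summand $R_q$. Disjointness forces $j=2k-3$ and $q=2k-1$. Then both contain $\eta_{2k-1}$, a contradiction. So if $\nu_1$ lies in a column summand, then $\nu_{n-5}=\nu_1'$ does too. After transposing, we may assume that $\nu_1$ lies in the row summand $R_\iota$, where $\iota\in\{1,2\}$ and $\iota\equiv n\pmod2$.

This summand meets every $R_p'$ with $1\le p\le n-2$. A common constituent is $(\frac{n+p}2,\frac{n-p}2)$ for odd $n$, and $(\frac{n+p}2-1,\frac{n-p}2,1)$ for even $n$. Since $R_0'$ contains no $\nu_j$, every $\nu_j$ lies in a row summand. Hence $R_q$ occurs for all $\iota\le q\le n-4$.

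The hook $\eta_{n-3}$ must now be paired with $\eta_{n-2}$. This happens only in $h_2e_{n-2}=R_{n-2}$ or in the excluded $R_2'$. The remaining hooks are not consecutive, so the remaining summands with hooks have one factor. For even $n$, the constituent $(n-2,2)$ forces $g_{n/2}$. Only $e_n$ is then left.

For $n=5$, we may assume by transposing that $\eta_2$ lies in $h_2e_3$. Then $\eta_1$ is paired with $\eta_0$, so $F_5$ does not occur. Hence $(2,2,1)$ forces $g_2e_1$, and $e_5$ remains.

For $n=4$, we may assume that $(2,2)$ lies in $h_2h_2$ or $g_2$. The first leaves $e_3e_1$, and the second leaves $h_2e_2$ and $e_4$. For $n=3$, the hook $(2,1)$ lies in $h_2h_1$ or $e_2e_1$, and one linear character remains. ∎

## 4. Type B Coxeter group

Write $B_n=N\rtimes S_n$, with coordinate sign changes $f_i$ and projection $p:B_n\to S_n$. Let $\varepsilon$ be the product of the nonzero matrix entries. Put $\delta=\operatorname{sgn}\circ p$, $\omega=\varepsilon\delta$, $D_n=\ker\varepsilon$ and $N^+=N\cap D_n$. The irreducible characters of $B_n$ are the products $s_\alpha(x)s_\beta(y)$, written $(\alpha,\beta)$. Twisting by $\varepsilon$ interchanges $x$ and $y$.

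Put $c_i=f_{2i-1}f_{2i}$. The centralizer of $z$ in $B_{2k}$, and in $D_{2k}$, is the QP subgroup $C_k=\langle c_1,\dots,c_k\rangle\rtimes P_k$. Define
$$\Theta_k=\operatorname{Ind}_{C_k\times S_q}^{B_n}(1\boxtimes\operatorname{sgn}),\qquad \Psi=\operatorname{Ind}_{B_2\times S_{n-2}}^{B_n}(1\boxtimes\operatorname{sgn}).$$
Then $\Theta_1=\Psi+\varepsilon\Psi$.

**Theorem 4.1.** *For $n\ge4$, the models of $B_n$ are $\{\Theta_k\}$, the family obtained by replacing $\Theta_1$ by $\Psi$ and $\varepsilon\Psi$, and the $\delta$-twists of these two.*

In §§4.1–4.3, $W$ is either $B_n$ or $D_n$, and $n\ge4$.

### 4.1. Components

For a term of a model, put
$$\tau=\sigma|_H,\qquad \chi=\operatorname{Ind}_H^{B_n}\tau,\qquad L=p(H),\qquad K=H\cap N.$$
The group $L$ is an rr-group. We freely conjugate each term in $B_n$. The characters $\chi$ sum to $\Gamma_{B_n}$, except that for $W=D_{2m}$ they sum to $\Gamma_{B_n}+\Delta$, where $\Delta=\sum_{\lambda\vdash m}(\lambda,\lambda)$.

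A subset $u\subseteq[n]$ defines a character $\tilde u$ of its stabilizer in $B_n$, namely the product of the nonzero entries in the columns $u$. Put
$$\mathcal U=\{u:\tilde u|_K=\tau|_K\}.$$
Under symmetric difference, this is an $L$-stable coset of the annihilator of $K$. By Clifford theory, $\chi$ is the sum, over the $L$-orbits on $\mathcal U$, of the *components*
$$\chi_u=\operatorname{Ind}_{L_u}^{S_{n-j}\times S_j}(\tau\tilde u),\qquad j=|u|.$$
Here $S_{n-j}$ carries the variables $x$ and $S_j$ the variables $y$. We call $j$ the *weight*. The components of weight $0$ and $n$ are the *left* and *right projections*.

For $\Theta_k$, the set $\mathcal U$ consists of the unions of pairs and tail points. Hence
$$\Theta_k=\sum_{o(\alpha)+o(\beta)=q}(\alpha,\beta),\tag{4.1}$$
and the families in Theorem 4.1 are models.

**Lemma 4.2.** *Let $G\le S_m\times S_2^i$ be an rr-group, with $i=1$ or $2$. Let $t$ be the product of the transpositions in the last $i$ factors. If $t\notin G$, then some product of the signs on these factors and on the orbits in $[m]$ is trivial on $G$ and equals $-1$ at $t$.*

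*Proof.* Otherwise the vector of signs of $t$ is a product of sign vectors of generators. A generator with a nontrivial sign vector is a transposition or a product of transpositions from two orbits. Regard it as an edge in a graph on the orbits and one extra vertex. We obtain a path whose edges multiply to the sign vector of $t$. By §3.1, we can conjugate its generators successively so that neighbours use the same transposition on their common orbit. Their product is then $t$. ∎

Call a term *exceptional* if $W=D_n$, $H\le D_2\times S_{n-2}$, $c_1\in H$ and $\tau(c_1)=-1$.

**Lemma 4.3.** *A nonexceptional term has both projections if $K\le N^+$, and exactly one otherwise. The left projections decompose $\Gamma_{S_n}$ into characters of A-pairs, as do the right ones. The components of weight $1$ decompose $\Gamma_{S_{n-1}}$ in the same way, as do those of weight $n-1$.*

*Proof.* For a nonexceptional term, $\tau$ is a power of $\varepsilon$ times a product of orbit signs. This is clear unless $W_J$ has a factor $D_2=S_2\times S_2$ on whose two generators $\sigma$ differs. In that case it follows from Lemma 4.2 with $t=c_1$. This proves the first statement.

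If $K\le N^+$, apply Lemma 4.2 to the image of $H$ under $(p,\varepsilon)$. It shows that $\varepsilon|_H$ is itself a product of orbit signs. This proves the second statement; exceptional terms have no projection.

By Theorem 3.1, a nonexceptional term now has $L=P_k\times S_q$ or, if $n=4$, a Young subgroup. A point stabilizer $L_u$ is therefore a product of symmetric groups and a group $P_l$.

Every swap in $L$ lifts to a rotation in $H$ supported on its four coordinates. Indeed, some generator of $H$ must map to a swap, and swaps are conjugate. So $\tau\tilde u$ is trivial on the swaps of $L_u$, and is a product of orbit signs.

For an exceptional term, $u$ is $\{1\}$ or $\{2\}$. Then $L_u=H\cap S_{n-2}$ is a QP stabilizer, and $\tau\tilde u$ restricts $\sigma$. Twisting by $\varepsilon$ handles weight $n-1$. ∎

Call an orbit of $L$ *unsigned* if it supports a nonzero $H$-fixed vector, and *signed* otherwise. After conjugation, $H$ acts on its unsigned orbits by permutation matrices.

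**Lemma 4.4.** *If $L$ has two orbits and both are signed, then $K\ge N^+$ and $\chi$ contains a linear character.*

*Proof.* Here $V^H=0$, so $J=S$ and $\sigma$ is a constituent of the term. Apply Corollary 2.2(b) to $r=(ij)$, with $i,j$ in different orbits. Since $rr'$ preserves the orbits, $r'$ must be the other reflection over $(ij)$. Hence $f_if_j\in K$, and these elements generate $N^+$. ∎

**Lemma 4.5.** *If $L=S_n$ and $\mathcal U$ contains a singleton, then $H$ is conjugate to $S_n$.*

*Proof.* All singletons lie in $\mathcal U$, so $K\le\langle-1\rangle$. For even $n$ we have $\tau(-1)=1$ whenever $-1\in H$, so $K=1$.

Some generator maps to a transposition. Suppose it is $f_jr$, with $r$ a reflection over $(ab)$. If $j\in\{a,b\}$, its square changes two signs. Otherwise its product with a suitable conjugate is a change of two or four signs. Both are impossible, so the generator is a reflection.

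After conjugation, therefore, $H=K\times S_n$. For $n\ge5$, no element $-w$ with $w\in S_n$ is a reflection or rotation, since its fixed space has dimension at most $n/2$. Thus $K=1$. ∎

### 4.2. Rank four

**Lemma 4.6.** *In a model of $B_4$, neither family of projections is extra. The same holds in a model of $D_4$ after applying a suitable triality automorphism.*

*Proof.* In $B_4$, suppose by symmetry that the left family is extra. Then no term has $H=S_4$. By Theorem 3.1 for $S_3$, each of the weights $1$ and $3$ has a component of degree one. By Lemma 4.5, these come from $u=\{4\}$ and $u=\{1,2,3\}$ in terms with $L=S_3\times S_1$. If a single term supplies both, then its $\mathcal U$ contains both $\varnothing$ and $[4]$. So in any case the right family is extra too.

We have $\Gamma_{B_4}(-1)=12$, and this is the total degree of the terms with $-1\in H$. By Lemma 4.4, such terms have $\mathcal U\subseteq\{\varnothing,[4]\}$. Each of their projections contributes $6$ if $L=S_2\times S_2$, and $4$ if $L=S_3\times S_1$. Hence both projections with $L=S_2\times S_2$ belong to such terms.

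Weight $2$ is therefore covered by terms with $L=S_3\times S_1$. Their components have two kinds, where $\phi\in\{h_2,e_2\}$:
$$h_1^2(x)\phi(y)\ \text{ for }u=\{1,2\},\qquad \phi(x)h_1^2(y)\ \text{ for }u=\{1,4\}.$$
Components of different kinds always overlap. So there are two of one kind, from different terms, and after twisting by $\varepsilon$ they are of the first kind. One of these terms has $[4],\{1,2\},\{1,3\}\in\mathcal U$. Then $\{1,4\}\in\mathcal U$, a contradiction.

In $D_4$, suppose some term contains neither $1$ nor $\operatorname{sgn}$. By Lemma 2.3, its $W_J$ has type $A_1^3$. Use triality to make $\sigma$ agree on the two generators of $D_2$. Its projection then contains $h_2e_2$, so the family is not extra.

Otherwise there are at most two terms. If the family were extra, their degrees $6\cdot2^a$ and $4\cdot2^b$ would sum to $\Gamma_{D_4}(1)=44$, forcing $12+32$. The second subgroup would be an odd rr-group isomorphic to $S_3$. It would be generated by two reflections, contrary to Lemma 2.3. ∎

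### 4.3. Determination of the terms

Twisting by $\delta$, we may now assume that the left projections form the row family. Put $C_m^+=\langle a_i,b_i,c_ic_j\rangle$, a subgroup of index two in $C_m$.

**Proposition 4.7.** *Up to conjugacy in $B_n$, the terms come from $(C_k\times S_q,\,1\boxtimes\operatorname{sgn})$, one for each $k$, with two modifications.*

- *In $B_n$, the term with $k=1$ may be replaced by $\Psi$ and $\varepsilon\Psi$.*
- *In $D_{2m}$, the term with $k=m$ must be replaced by $(C_m^+,1)$.*

*Proof.* **Step 1: tails are unsigned.** If $k\ge1$ and $q\ge2$, no projection of the term contains a linear character. So one of its orbits is unsigned, by Lemma 4.4.

We first check that the weight-one family is not extra when $n=5$. A component with $L_u=S_2\times S_2$ comes from a point in the three-point orbit of $L=S_2\times S_3$. If that orbit is unsigned, then $\tilde u=1$ on $H_u$. Otherwise the other orbit is unsigned and $K\le\langle f_3f_4f_5\rangle$. Then $H$ has a normal subgroup of order three, so it acts on the three coordinates through $S_3\times\langle-1\rangle$, and $\tilde u=\varepsilon$ on $H_u$. In both cases $\tau\tilde u$ restricts the character of a projection, so $\chi_u=h_2e_2$. Thus $h_2h_2$ and $e_2e_2$ do not occur.

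For every $n\ge4$, Theorem 3.1 now gives a weight-one component with $L_u=S_{n-1}$. This forces $L=S_n$, so $H=S_n$ by Lemma 4.5, and the term is $\Theta_0$. Hence the right projections also form the row family. We may therefore twist by $\varepsilon$ whenever convenient.

Suppose a term with a left projection has $k\ge1$, $q\ge2$ and an unsigned head. It has the weight-one component $g_{k-1}h_1e_q$. For $k\ge2$ this is not MF, by Lemma 2.3. For $k=1$ it shares $e_{n-1}$ with $\Theta_0$. So whenever $q\ge2$, the tail is unsigned and the head, if nonempty, is signed.

In particular, in the term with left projection $R_q$, $q\ge2$, a $j$-subset of the tail gives the component $g_k(x)e_{q-j}(x)e_j(y)$. Therefore:

> $(*)$ The components given by subsets of these tails already contain every $(\alpha,(1^j))$ with $o(\alpha)+j\ge2$.

**Step 2: $K$ contains the $c_i$.** An exceptional term has a component $h_1(x)\phi(x)h_1(y)$. This contains some $(\alpha,(1))$ in which $\alpha$ has a part $1$, contrary to $(*)$. So there are no exceptional terms.

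Suppose a term has a left projection, $k\ge1$ and $c_1\notin K$. No element of $K$ separates the two points of a pair, since otherwise a commutator with a lift of $a_i$ would give $c_i$. So $\mathcal U$, which is now the annihilator of $K$, contains all pairs. It also contains a set meeting the first pair in one point.

By Lemma 4.4, the head is unsigned or the tail is unsigned or empty. So $\mathcal U$ contains a set $u$ consisting of one point from each of $j\ge1$ pairs. Its stabilizer is $S_j\times P_{k-j}\times S_q$, where $S_j$ acts diagonally on $u$ and the partners of its points. Hence
$$\chi_u=\phi(x)\sum_{\beta\vdash j}s_{\beta^*}(x)s_\beta(y),$$
where $\phi$ is a character and $\beta^*$ is $\beta$ or $\beta'$. This contains some $(\alpha,(1^j))$, and if $j=1$ we may choose $\alpha$ with a part $1$.

By $(*)$ this constituent is repeated, so it lies in $\Delta$. Thus $W=D_{2m}$, $k=m$, and every such $u$ meets all pairs. Then $K$ consists of the even products of the $c_i$. Call this term *special*. In every other term, $K^+:=K\cap N^+$ contains $\langle c_1,\dots,c_k\rangle$.

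**Step 3: degrees.** The degree of $\chi$ is $[S_n:L]\,2^{n-1}/|K^+|$ for each projection that it has. For a nonspecial term this amount is at most $\frac12\Theta_k(1)$, with equality exactly when $K^+=\langle c_1,\dots,c_k\rangle$. The special term has degree $2\Theta_m(1)$.

Each $k$ accounts for two projections. Moreover $\sum_k\Theta_k(1)=\Gamma_{B_n}(1)$ and $\Theta_m(1)=(2m)!/m!=\Delta(1)$. Hence the special term occurs whenever $W=D_{2m}$, and all other terms have $K^+=\langle c_1,\dots,c_k\rangle$. By Lemma 4.4, the tail is now unsigned also for $q=1$.

**Step 4: the subgroups.** Let $k\ge1$, and suppose $w\in K\setminus N^+$. Its $L$-conjugates agree with it modulo $K^+$, so $w$ changes exactly one sign in each pair. If $k=1$, then $K=\langle f_1,f_2\rangle$, and the components show that $\chi$ is $\Psi$ or $\varepsilon\Psi$.

If $k\ge2$, apply Corollary 2.2(c) to $r=f_1$. The short reflections in $T_r$ are $f_1$ and $f_2$, and $w$ negates $x_1x_2$. The long ones map to transpositions in $L$. Those in the tail have roots fixed by $w$. The others occur two at a time, as $r'$ and $r'c_i$, and $w$ fixes the product $x_{2i}^2-x_{2i-1}^2$ of their roots. So $w$ negates the whole product, a contradiction.

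Finally let $K\le N^+$. Both projections come from the character $1\boxtimes\operatorname{sgn}$ of $L$, so $H\le D_n$. A generator whose image is odd on the head or tail then has the form $r$, $t$ or $rt$. Here $r$ is a reflection over some $a_i$, and $t$ is a transposition of the tail.

If $q\le1$, the first form occurs. If $q\ge2$, two of the three forms occur, and $c_i\in H$. In either case, conjugating and multiplying shows that $H$ contains $S_q$ and a reflection over $a_1$.

It also contains rotations over $b_1,\dots,b_{k-1}$. The transpositions appearing in $a_1,b_1,\dots,b_{k-1}$ form a tree, so conjugation by $N$ makes all these lifts unsigned. Thus $H=K\rtimes(P_k\times S_q)$, which is $C_k\times S_q$ or $C_m^+$. ∎

This proves Theorem 4.1.

### 4.4. The complete list in type $B_3$

Let $U$ be the two-dimensional character inflated from $S_3$, and write $V$ for the reflection character. The irreducible characters are $\lambda$, $\lambda V$, $U$ and $\varepsilon U$, where $\lambda\in\{1,\delta,\varepsilon,\omega\}$. We use these permutation characters.

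| subgroup | character |
|---|---|
| $N\rtimes S_2$ | $\mathsf A=1+U$ |
| $B_2$ | $\mathsf B=1+U+V$ |
| $\langle f_1,(23)\rangle$ | $\mathsf E=1+U+V+\delta V+\varepsilon V$ |
| $D_2$ | $\mathsf D=\mathsf B+\varepsilon\mathsf B$ |
| $S_3\times\langle-1\rangle$ | $\mathsf F=1+\varepsilon V$ |

The first four subgroups are QP by §2.1. For the last, order the four diagonals of the cube as $(+{+}+)$, $(-{+}+)$, $(+{-}+)$, $(+{+}-)$, with heights $0,1,2,3$. Simple reflections interchange only neighbours in this list, which gives both axioms.

**Theorem 4.8.** *The group $B_3$ has 24 models: the following twelve and their $\delta$-twists. "Split or joined" means that the two characters form two terms or one.*

| | terms containing $U$ or $\varepsilon U$ | other terms |
|---|---|---|
| 1 | $\mathsf D$ | $\delta\mathsf F,\ \omega\mathsf F$, split or joined |
| 2 | $\mathsf B,\ \varepsilon\mathsf B$ | $\delta\mathsf F,\ \omega\mathsf F$, split or joined |
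| 3 | $\mathsf E,\ \varepsilon\mathsf A$ | $\delta\mathsf F,\ \omega$ |
| 4 | $\mathsf A,\ \varepsilon\mathsf E$ | $\delta,\ \omega\mathsf F$ |
| 5 | $\mathsf E,\ \omega\mathsf A$ | $\delta\mathsf F,\ \varepsilon$ |
| 6 | $\mathsf A,\ \omega\mathsf E$ | $\delta,\ \varepsilon\mathsf F$ |
| 7 | $\mathsf E,\ \omega\mathsf B$ | $\delta,\ \varepsilon$, split or joined |
| 8 | $\mathsf B,\ \omega\mathsf E$ | $\delta,\ \varepsilon$, split or joined |

*Proof.* The joined terms are induced from $S_3$ and from $W^\circ$, so all these families are models.

Lemma 4.3 for projections, and Lemma 4.4, also hold for $n=3$. Thus $L$ is $S_3$ or $S_2\times S_1$.

If $L=S_3$, then either $K\ge N^+$, or $K\le\langle-1\rangle$ and $H$ lies in the normalizer $S_3\times\langle-1\rangle$ of a subgroup of order three. So the term is $\lambda$, $\lambda\mathsf F$, or a sum of two characters of one of these kinds.

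If $L=S_2\times S_1$, twist so that $\tau=1$. If both orbits are signed, then $K\ge N^+$, giving $\mathsf A$, $\mathsf A+\varepsilon\mathsf A$ or $\mathsf A+\omega\mathsf A$. Otherwise $H$ fixes a vector, and its index is at most $\Gamma_W(1)=20$. So $H$ is conjugate to $B_2$, $D_2$, $B_2^\circ$ or $\langle f_1,(23)\rangle$. These give $\mathsf B$, $\mathsf D$, $\mathsf B+\omega\mathsf B$ and $\mathsf E$.

Exactly one of a model and its $\delta$-twist has $1$ and $U$ in the same term $T$. Take that one, and let $T'$ be the term containing $\varepsilon U$, possibly equal to $T$. The other terms have $L=S_3$ and supply $\lambda\varepsilon V$ only together with $\lambda$.

If $T'$ contains $\varepsilon$, then $T$ and $T'$ must supply $\varepsilon V$ and $V$. This gives rows 1–4. If $T'$ contains $\omega$, they must supply $\varepsilon V$ and $\delta V$. This gives rows 5–8. The remaining characters determine the last column. ∎

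## 5. Type D Coxeter group

Put $\Phi_k=\operatorname{Ind}_{C_k\times S_q}^{D_n}(1\boxtimes\operatorname{sgn})$, and let $\diamond$ denote conjugation by $f_1$.

**Theorem 5.1.** *Let $n\ge4$. For odd $n$, the models of $D_n$ are $\{\Phi_k\}$ and its sign twist. For $n=2m$ with $m$ odd, they are*
$$\{\Phi_0,\dots,\Phi_{m-1},\operatorname{Ind}_{C_m^+}^{D_n}1\}$$
*and its three images under $\diamond$ and the sign twist. For $4\mid n$ there are none.*

### 5.1. The subgroup $C_m^+$

**Lemma 5.2.** *The subgroup $C_m^+$ is QP in $D_{2m}$.*

*Proof.* We adapt the even double cover of [RV]. Let $Y$ be the conjugacy class of $z$, with the action written $wy$. Each $y\in Y$ fixes exactly $m$ positive roots. Let $p_y$ be their product, and put
$$X=\{\pm p_y\},\qquad \operatorname{ht}(p_y)=\operatorname{ht}(y),\qquad \operatorname{ht}(-p_y)=\operatorname{ht}(y)+1.$$
The stabilizer of the lowest point $p_z=\prod(x_{2i-1}+x_{2i})$ is $C_m^+$. A simple reflection $s$ negates $p_y$ if $\alpha_s$ is a factor, in which case $sy=y$. Otherwise it sends $p_y$ to $p_{sy}$.

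We claim that $rp_y=p_{ry}$ whenever $r$ is a reflection with $\operatorname{ht}(ry)=\operatorname{ht}(y)+1$. Choose $s\in S$ lowering $ry$.

- If $sry=y$, then $sr$ centralizes $y$, but $r$ and $s$ do not. A rotation in $C_m$ that is a product of two reflections outside $C_m$ is $C_m$-conjugate to $b_1$. So $sr$ fixes $p_y$, as required.
- Otherwise (QP1) and (QP2) show that $s$ lowers $y$. Apply induction on height to $sy$ and $srs$.

Consequently, if $x$ lies over $y$ and $ry\ne y$, then $r$ changes the heights of $x$ and $y$ strictly and in the same direction. This gives (QP1). It also reduces (QP2) to the axiom for $Y$ together with the claim, unless $ry=y$. In that case the hypotheses of (QP2) force $rx=-x=sx$. ∎

### 5.2. The split characters

*Proof of Theorem 5.1.* By Proposition 4.7, after a sign twist each term is one of those listed or its $\diamond$-image. For odd $n$, all characters are $\diamond$-invariant, and (4.1) finishes the proof.

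Let $n=2m$. A set $u$ of size $m$ and its complement define the same character of $N^+$, whose stabilizer in $S_n$ is $S_m\wr S_2$. The two constituents $[\lambda,\pm]$ of the restriction of $(\lambda,\lambda)$ correspond to $V_\lambda\otimes V_\lambda$, with the interchange of the halves acting as $\pm$ the flip. The automorphism $\diamond$ exchanges the two signs.

In $\Phi_k$, split characters come only from a set $u$ containing half the pairs and half the tail. The stabilizer is $(P_{k/2}\times S_{q/2})\wr S_2$, and the interchange has character value $(-1)^{q/2}=(-1)^m$. So the split constituents of $\Phi_k$ are the $[\lambda,(-1)^m]$ with $2o(\lambda)=q$.

For $C_m^+$, the set $\mathcal U$ has one more orbit than for $C_m$, consisting of the transversals of the pairs. Its stabilizer is generated by the diagonal $S_m$ and the interchange. The invariant tensor in $V_\lambda\otimes V_\lambda$ is symmetric, so
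$$\operatorname{Ind}_{C_m^+}^{D_n}1=\Phi_m+\sum_{\lambda\vdash m}[\lambda,+].$$

For even $m$, the character $[(m),+]$ is repeated, so there is no model. For odd $m$, this term supplies all the $[\lambda,+]$, and the other $\Phi_k$ supply all the $[\lambda,-]$. This gives a model. Choosing the last term or its $\diamond$-image forces the choice in every term with a split constituent, and the other terms are $\diamond$-invariant. So there are two models before twisting by the sign. ∎

## 6. Exceptional type Coxeter group

### 6.1. Dihedral groups

Let $W=I_2(m)$. Two linear characters can always be joined into one term, by inducing from the kernel of their ratio.

**Theorem 6.1.** *A model of $I_2(m)$ consists of the terms in (a) or (b), together with the missing linear characters. If two are missing, they may be split or joined.*

(a) *One character induced from a subgroup generated by a reflection.*

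(b) *For $m\equiv2\pmod4$, two characters induced from $\langle s,-1\rangle$, $s\in S$, with opposite values at $-1$.*

*Proof.* Every $\sigma$ extends to $W$. A group of rotations induces each two-dimensional character with multiplicity $0$ or $2$. So the subgroup of the term containing $V$ has a reflection $r$. Its rotations have a real eigenvalue on $V$, so they lie in $\{\pm1\}$.

If $H=\langle r\rangle$, the term contains all two-dimensional characters and half the linear ones. This gives $2$ models for odd $m$, and $4\cdot2=8$ for even $m$.

Otherwise $H=\langle r,-1\rangle$ and $\sigma(-1)=-1$, which requires $m\equiv2\pmod4$. The term consists of $\sigma$ and all two-dimensional characters that are nontrivial on $-1$. The same argument, applied to the reflection representation of $W/\langle-1\rangle=I_2(m/2)$, gives the second term in (b). These subgroups are QP by pullback from $I_2(m/2)$. We obtain $2\cdot2\cdot2=8$ more models. ∎

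### 6.2. The icosahedral group

Let $\pi_{12}$ and $\pi_{20}$ be the permutation characters of $H_3$ on the vertices and faces of the icosahedron. Let $\xi$ be induced from a character of the parabolic $A_1\times A_1$ with opposite values on its generators.

**Theorem 6.2.** *The models of $H_3$ are $\{\pi_{12},\operatorname{sgn}\pi_{20}\}$, its sign twist, $\{\xi,1,\operatorname{sgn}\}$ and $\{\xi,1+\operatorname{sgn}\}$.*

*Proof.* The character $\Gamma_W$ is $32$ at the identity, $2$ on elements of order $3$ or $5$, and $0$ elsewhere. Counting fixed vertices, faces and edges shows that the four families have these values.

A term of degree at most $32$ is $\xi$ or contains $1$ or $\operatorname{sgn}$. So a model without $\xi$ has two terms, whose degrees divide $120$ and sum to $32$. The possibilities are $2+30$, $8+24$ and $12+20$. A term of degree $2$ uses both linear characters, and there is no subgroup of order $15$.

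The subgroups therefore have orders $10$ and $6$. Each term contains just one linear character, so both subgroups are odd rr-groups and contain reflections. The centralizer of a reflection is a 2-group, so they are the dihedral parabolic subgroups. ∎

### 6.3. The remaining exceptional types

We use Springer's theorem [Sp]: the centralizer of a regular element acts on its regular eigenspace as a complex reflection group. The groups needed are identified in [Sp, LT].

**Theorem 6.3.** *The groups $F_4,H_4,E_8,E_6,E_7$ have no model.*

*Proof for $F_4,H_4,E_8$.* Let $\zeta$ be a regular element of order $p$, where $p=3,5,5$ respectively. Its centralizer is $G_5$ or $G_{16}$, isomorphic to $\mathbb Z/p\times SL_2(p)$, and contains $-1$. The group $SL_2(p)$ has one involution and $p(p+1)$ elements of order four. Counting square roots gives
$$\Gamma_W(\zeta)=2,\qquad \Gamma_W(-\zeta)=p(p+1).$$

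For any term $\chi$, the value $\chi(\zeta)$ is the number of cosets fixed by $\zeta$, because $\zeta$ has odd order and $\sigma$ takes values $\pm1$. Since $\zeta$ is a power of $-\zeta$, it fixes every coset that $-\zeta$ fixes. So $\chi(-\zeta)\le\chi(\zeta)$. Summing over a model gives $p(p+1)\le2$, which is false. ∎

For $E_6$ and $E_7$, let $c$ be a Coxeter element of $W(E_6)$.

**Lemma 6.4.** *A QP stabilizer $G\le W(E_6)$ that contains an element $g$ of order $9$ contains a conjugate of $c$.*

*Proof.* The eigenvalues of $g$ are primitive ninth roots of unity, so $V^G=0$. For every reflection $r$ there is a reflection $r'\ne r$ with $rr'\in G^\circ$. For $r\notin G$ this is Corollary 2.2(b), and for $r\in G$ we take $r'=grg^{-1}$.

We may assume that $G^\circ$ is a proper subgroup of $W(E_6)^\circ\cong U_4(2)$. By [ATLAS], only two classes of maximal subgroups have elements of order $9$. Both have order $648$: the stabilizer of a subsystem $3A_2$, and the centralizer of the regular element $\zeta=c^4$ of order $3$.

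A rotation that permutes the three planes of $3A_2$ fixes one of them pointwise. A root $\alpha_r$ outside $3A_2$ has nonzero components in all three planes. So no rotation $rr'$ stabilizes the subsystem, and we may assume that $G^\circ$ centralizes $\zeta$.

The plane of $rr'$ is then $\zeta$-stable, so it is spanned by $\alpha_r$ and $\zeta\alpha_r$. It has type $A_2$. Thus $G^\circ$ contains all rotations of $W(E_6)$ in all such planes. These are the complex reflections of the centralizer of $\zeta$, so they generate it. Hence $c\in G^\circ$. ∎

*Proof of Theorem 6.3 for $E_6,E_7$.* An element of order $9$ in $W(E_6)\le W$ is a square. So the subgroup $H$ of some term contains a conjugate of it. Conjugating $H$ and applying Lemma 6.4 to $H\cap W(E_6)$, we see that $c$ fixes a coset of $H$.

A parabolic subgroup containing a conjugate of $c$ has type $E_6$ or $E_7$, so its linear characters are trivial on that even element. Hence every term is nonnegative at $c$, and one is positive.

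But $\Gamma_W(c)=0$. Indeed, a square root of $c$ would have a primitive 24th root of unity as an eigenvalue, which is impossible for a rational matrix of size at most $7$. ∎

## 7. Hecke realization and canonical bases

Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $a=v-v^{-1}$. The Hecke algebra $\mathcal H$ has relations $T_s^2=1+aT_s$ and the braid relations. Its involution is given by $\bar v=v^{-1}$ and $\bar T_s=T_s^{-1}$.

A *bar operator* on a module is an involution $\psi$ with $\psi(hm)=\bar h\psi(m)$. If $\psi$ is unitriangular on an ordered standard basis $(m_x)$, Lusztig's lemma gives a unique *canonical basis* of $\psi$-fixed vectors $C_x\in m_x+\sum_{y<x}v^{-1}\mathbb Z[v^{-1}]m_y$. A basis $(C_x)$ is an *integral $W$-graph* if there are sets $I(x)\subseteq S$ such that
$$T_sC_x=vC_x\quad(s\notin I(x)),\qquad T_sC_x\in-v^{-1}C_x+\sum_{y:\,s\notin I(y)}\mathbb ZC_y\quad(s\in I(x)).$$

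We quote three general results.

1. For a transitive QP set $X=W/H$, there is a module $M(X)$ in which $T_sm_x$ is $m_{sx}$, $m_{sx}+am_x$ or $vm_x$, according as $s$ raises, lowers or fixes $x$ [RV]. Replacing $v$ by $-v^{-1}$ gives a module $N(X)$. At $v=1$ these are the lattices induced from $1$ and $\operatorname{sgn}$. If $M(X)$ has a bar operator fixing the lowest vector, then both modules have unitriangular bar operators, and their canonical bases are integral $W$-graphs. This applies to parabolic quotients and to QP classes of involutions [Ma].
2. Inducing a module with a canonical integral $W_J$-graph gives a module with a canonical integral $W$-graph, for the standard basis $T_w\otimes m_x$ [HY].
3. Over a splitting field, every irreducible Hecke module has a $W$-graph [Gy]. These modules correspond to the irreducible characters of $W$ by Tits deformation [GP].

Taking direct sums in (3) proves the splitting-field assertion of Theorem 1.1.

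### 7.1. Classical models

Apart from $C_m^+$ and its diagram image, every term in Theorems 3.1, 4.1 and 5.1 is parabolically induced from a linear character, or from $M(Y)$ or $N(Y)$ tensored with a linear character. Here $Y$ is a class of perfect involutions. So (1) and (2) apply.

It remains to find a bar operator on $M(X)$ for the set $X$ of Lemma 5.2. We adapt Marberg's formula for $Y$ [Ma]. Put
$$\Lambda=\mathcal A[\theta]/(\theta^2-a\theta-1),\qquad \bar\theta=\theta^{-1}.$$
Write $m_y$ for the basis vector of $p_y$, and $\theta m_y$ for that of $-p_y$. Then $M(X)$ is free over $\Lambda$, and $\mathcal H$ acts $\Lambda$-linearly. If $s$ fixes $y$, then $T_s$ multiplies $m_y$ by $v$ or $\theta$. Define
$$\psi(\lambda m_y)=\bar\lambda\,v^m\,T_y^{-1}m_y\qquad(\lambda\in\Lambda).$$

If $s$ raises $y$, then $T_{sys}=T_sT_yT_s$, so $\psi(T_sm_y)=T_s^{-1}\psi(m_y)$. The quadratic relation gives the same identity when $s$ lowers $y$. When $s$ fixes $y$, it holds because $T_s$ commutes with $T_y$.

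Finally $T_zm_z=v^mm_z$, so $\psi$ fixes the generator $m_z$. It is therefore an involution, and (1) applies.

### 7.2. Natural structures in type $B_3$

Results (1) and (2) give canonical integral $W$-graphs for the linear characters, for all twists of $\mathsf B$, $\mathsf E$ and $\mathsf D$, and for the terms induced from $S_3$. For $\lambda\mathsf A$, take a three-vertex graph of $S_3$ and let the generator $T_0$ belonging to $f_1$ act by $v$ or $-v^{-1}$. For $1+\omega$, the module $M(W/W^\circ)$ is $\Lambda$, with every $T_s$ acting by $\theta$, so (1) applies.

For the twists of $\mathsf F$, consider the surjection
$$M(W/S_3)\longrightarrow M\bigl(W/(S_3\times\langle-1\rangle)\bigr)$$
that matches the lowest vectors. Let $Q$ be its kernel. The bar operator $\psi$ of the source is the identity at $v=1$. So $Q$ and $\psi(Q)$ are saturated submodules with the same specialization. The source is MF, so Tits deformation gives $\psi(Q)=Q$. The quotient thus has a bar operator, and (1) gives canonical graphs for $\mathsf F$ and $\omega\mathsf F$.

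The standard basis of the source is indexed by the vertices of the cube. The four vertices with at most one minus sign form a lower Bruhat interval, and their vectors map to the standard basis of the quotient. Their span $Q'$ is therefore a $\psi$-stable complement to $Q$.

Project the other four basis vectors $m_x$ to $Q$ along $Q'$. This gives a basis of $Q$ on which $\psi$ is unitriangular. At $v=1$ it becomes $m_x-m_{-x}$, the signed coset basis for $\varepsilon\mathsf F$. So $\varepsilon\mathsf F$ has a natural deformation with a canonical basis. Replacing $v$ by $-v^{-1}$ treats $\delta\mathsf F$.

For $\delta+\varepsilon$, let $T_0$ act on $\Lambda$ by $\theta$ and the other two generators by $-\theta^{-1}$. The standard basis is $1,\theta$, and the canonical basis is $1,\ \theta+v^{-1}$.

Thus all 24 models have natural canonical bases. Only the terms $\varepsilon\mathsf F$, $\delta\mathsf F$ and $\delta+\varepsilon$ have not been given integral graphs.

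**Lemma 7.1.** *No natural lattice with one of these three characters is the specialization of an integral $W$-graph module.*

*Proof.* In such a specialization $\mathcal L$, the fixed lattice $\mathcal L^s$ is spanned by the vertices $x$ with $s\notin I(x)$. Hence $\mathcal L/(\mathcal L^s+\mathcal L^t)$ is torsion-free for all $s,t\in S$.

Take $s=f_1$ and $t=(23)$. Each of the three characters has value $-2$ at $st$, so $st$ negates some coset vector. That coset is not fixed by $s$. Otherwise the inducing subgroup, which maps onto $S_3$, would contain $N$, and the term would be linear.

So the natural lattice has an $\langle s,t\rangle$-summand $\mathbb Z^2$ on which $s$ interchanges the coordinates and $t=-s$. There the two fixed lattices are spanned by $(1,1)$ and $(1,-1)$. Their sum has index two, a contradiction. ∎

It remains to count the models containing one of these three terms, using Theorem 4.8. The split models in rows 1 and 2 contain one, and so do their $\delta$-twists. This gives four models. For rows 3–6 and the joined models in rows 7 and 8, exactly one of the model and its twist contains one. This gives six more. The other fourteen models have termwise natural canonical $W$-graphs. This completes the proof of Theorem 1.1. ∎
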